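\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\oo}{\mathfrak{o}}

\begin{document}

\title[The cohomological equation with analytic saddles]
{The cohomological equation for locally Hamiltonian flows with arbitrary analytic saddles: obstructions and the exact loss of regularity}
\author{Claude}
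\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $Xu=f$ for a locally Hamiltonian flow on a compact surface. The fixed points are isolated and analytic in some smooth chart, and saddle connections of any kind are allowed. For a minimal component satisfying the full measure Diophantine condition of Fr\k{a}czek and Kim, we find the exact regularity of $f$ needed for a solution of class $C^r$. It is a threshold $s(r)$ computed from Puiseux expansions at the saddles. If $s>s(r)$, solvability for $f\in C^s$ is governed by finitely many invariant distributions. If $s<s(r)$, and for almost every flow also if $s=s(r)$, there are infinitely many independent obstructions. This extends and sharpens the theorem of Fr\k{a}czek and Kim on perfect saddles. We also solve the equation on the whole surface, and show that $X$ has closed range in $C^\infty(M)$. For minimal flows with arbitrary isolated fixed points, the loss of regularity is finite exactly when $X$ satisfies a \L{}ojasiewicz inequality.
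\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected orientable smooth surface with an area form $\omega$. Let $\psi_\R=(\psi_t)_{t\in\R}$ be a smooth flow that preserves $\omega$ and is generated by a vector field $X$. Such a flow is \emph{locally Hamiltonian}: in a chart where $\omega=V\,dx\wedge dy$ we have $X=V^{-1}(H_y\partial_x-H_x\partial_y)$ for a smooth function $H$. Our subject is the cohomological equation
\[
Xu=f,\qquad\text{locally}\qquad du\wedge dH=fV\,dx\wedge dy,
\]
for real functions $u$ and $f$. If $u$ is not differentiable, the equation means that $u(\psi_tp)-u(p)=\int_0^tf(\psi_\tau p)\,d\tau$.

The set of fixed points is assumed to be finite and non-empty. Let $\Sigma$ be the union of the fixed points and the saddle connections. Then $M\setminus\Sigma$ has finitely many components. Each of them is either a cylinder of periodic orbits, or has as its closure a \emph{minimal component} $M'$, in which every half-orbit that does not tend to a fixed point is dense (see \cite{NZ}). We call a fixed point \emph{analytic} if $H$ is real analytic in some smooth chart around it. Every critical point with finite Milnor number is analytic \cite{To}. A very special case is the \emph{perfect} saddle $H=\Im(x+iy)^m$.

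Forni \cite{Fo1,Fo2} solved the equation in weighted Sobolev spaces for typical minimal flows with perfect saddles, and discovered that the obstructions are invariant distributions. An approach through interval exchange transformations (IETs) is due to Marmi, Moussa and Yoccoz \cite{MMY}. H\"older solutions were obtained by Marmi and Yoccoz \cite{MY}, and in the pseudo-Anosov case in \cite{FGL}.

The work closest to ours is that of Fr\k{a}czek and Kim \cite{FK1,FK2}. They assume that all saddles are perfect, that all saddle connections are loops, and that $M'$ satisfies their Full Filtration Diophantine Condition (FFDC). For $r$ outside a discrete set and $f\in C^{k_r}(M)$, they prove that a $C^r$-solution on $M'$ exists if and only if finitely many invariant distributions, of three kinds, vanish on $f$. Here $k_r$ is the least integer above $\max\{r+1,mr+m-2\}$, and $m$ is the largest multiplicity of a saddle in $M'$.

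For other saddles we know only of results of a different kind. The local equation near $A_k$ singularities is treated in the smooth and analytic categories in \cite{MV}; see also \cite{CV,Ro}. Passage integrals near some imperfect saddles are estimated in \cite{BFT}.

In this article we remove the assumptions of \cite{FK2} on the saddles and on their connections, and we determine the exact regularity required of $f$.

\subsection{The threshold and the main results}\label{sec:main}
Let $\sigma=(0,0)$ be an analytic fixed point, with $H(\sigma)=0$, and let $m\geq2$ be the order of vanishing of $H$. After a linear change of coordinates, $H(0,y)$ vanishes to order exactly $m$. For small $x>0$, the complex zeros of $H(x,\cdot)$ near $0$ are given by convergent Puiseux series $\beta_1(x),\dots,\beta_m(x)=O(x)$. The real ones are simple, because $\sigma$ is isolated.

A \emph{real arc} is the germ of the graph $y=c(x)$, $x>0$, of a real convergent Puiseux series $c=O(x)$. Writing $\ord$ for the lowest exponent of a series, put
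\begin{align*}
a(c)&=\text{the second largest of the $m$ numbers }\ord(c-\beta_j),\\
N(c)&=\sum_{j=1}^m\min\{\ord(c-\beta_j),a(c)\}.
\end{align*}
Arcs in the half-plane $x<0$ are treated in the same way after a reflection.

If $\sigma$ is a saddle, a \emph{sector} $S$ is the closed region between two consecutive separatrices, cut off by two short vertical transversals and by a level curve $|H|=t_0$. If $\sigma$ is a center, its only sector is the disc $|H|\leq t_0$ slit along the positive $y$-axis, and the two sides of the slit serve as transversals. Define
\begin{equation}\label{eq:threshold}
\begin{split}
s_S(r)&=\max\{N(c)(r+1)-a(c)-1:\ c\text{ is a real arc in }S\},\\
s_{M'}(r)&=\max\big\{r+1,\ \max_{S\subset M'}s_S(r)\big\}.
\end{split}
\end{equation}
Finitely many arcs suffice in the first maximum (Lemma~\ref{lem:strips}). For a perfect saddle, $s_S(r)=mr+m-2$. For $H=y^2-x^k$, we get $s_S(r)=kr+k/2-1$.

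Let $M'_e$ be the completion of $M'\setminus\Sigma$ in its path metric. When the saddle connections in $M'$ are loops on its boundary, this is the end compactification used in \cite{FK1,FK2}. The space $C^r(M'_e)$ consists of the $C^{\lfloor r\rfloor}$-functions on $M'\setminus\Sigma$ whose derivatives of order at most $\lfloor r\rfloor$ extend continuously to $M'_e$, those of top order being $(r-\lfloor r\rfloor)$-H\"older for the path metric. We define $C^r(S)$ in the same way. Let
\[
\B^{r,s}=\{f\in C^s(M):\ Xu=f\text{ for some }u\in C^r(M'_e)\}.
\]

A distribution is \emph{invariant} if it vanishes on $XC^\infty(M)$. As in \cite{FK2}, we use three families of invariant distributions, and each member has a real number attached to it, called its \emph{order}.
\begin{itemize}
\item The distributions $\mathfrak C$ are the coefficients of the non-smooth terms in the expansion of the integral of $f$ across a sector $S\subset M'$.
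\item The distributions $\mathfrak d$ are the coefficients of the singular terms in the expansions of the derivatives of a local solution along certain arcs in $S$.
\item The distributions $\mathfrak F_{\bar t}$ are global. Their orders have the form $k$ or $k\pm\lambda_i/\lambda_1$, where $k\geq0$ is an integer and $\lambda_1>\dots>\lambda_g>0$ are the Kontsevich--Zorich exponents.
\end{itemize}
See Definitions~\ref{def:local} and~\ref{def:global}. The members of the first two families are linear combinations of derivatives at a saddle, and their orders are rational numbers with a common denominator. For each $r$, the distributions of order at most $r$ span a finite-dimensional space.

\begin{theorem}\label{thm:main}
Let $\psi_\R$ be a locally Hamiltonian flow with isolated analytic fixed points, and let $M'$ be a minimal component satisfying the FFDC. Let $r>0$, $s>s_{M'}(r)$ and $f\in C^s(M)$.
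\begin{itemize}
\item[(i)] If all distributions $\mathfrak d$, $\mathfrak C$, $\mathfrak F_{\bar t}$ of order at most $r$ vanish on $f$, then $Xu=f$ has a solution with $\|u\|_{C^r(M'_e)}\leq C_{r,s}\|f\|_{C^s(M)}$.
\item[(ii)] If $Xu=f$ has a solution in $C^r(M'_e)$, then all distributions $\mathfrak d$, $\mathfrak C$, $\mathfrak F_{\bar t}$ of order less than $r$ vanish on $f$.
\end{itemize}
In particular, $\B^{r,s}$ is closed and has finite codimension in $C^s(M)$.
\end{theorem}

\begin{theorem}[optimal loss]\label{thm:sharp}
Let $M'$ be as in Theorem~\ref{thm:main} and let $r>0$. If $0<s<s_{M'}(r)$, then $\B^{r,s}$ has infinite codimension in $C^s(M)$. If $M'$ also satisfies the condition {\rm(R)} of Section~\ref{sec:DC}, the same holds for $s=s_{M'}(r)$.
\end{theorem}

Both the FFDC and (R) concern only the IET induced on a transversal, and both hold for almost every IET. In this sense, for almost every flow and all $r,s>0$,
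\[
\operatorname{codim}\B^{r,s}<\infty\quad\Longleftrightarrow\quad s>s_{M'}(r).
\]
For perfect saddles, this replaces the hypothesis $f\in C^{k_r}$ of \cite{FK2} by $f\in C^s$ with $s>\max\{r+1,mr+m-2\}$, and shows that no smaller $s$ will do (see Remark~\ref{rem:perfect}).

If $r$ is not an order, then (i) and (ii) together describe $\B^{r,s}$ exactly. If $r$ is an order, we do not determine which distributions of order exactly $r$ are obstructions.

\subsection{The whole surface, and non-analytic fixed points}
Define $s_M(r)$ as in \eqref{eq:threshold}, using the sectors of all fixed points, centers included. Let $\mathcal Z^s$ be the space of those $f\in C^s(M)$ whose integral along every periodic orbit is zero.

\begin{theorem}\label{thm:whole}
Suppose that the fixed points are isolated and analytic, and that every minimal component satisfies the FFDC.
\begin{itemize}
\item[(i)] Let $r>0$ and $s>s_M(r)$. The functions $f\in C^s(M)$ for which $Xu=f$ has a solution in $C^r(M)$ form a closed subspace of finite codimension in $\mathcal Z^s$.
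\item[(ii)] The space $XC^\infty(M)$ is closed in $C^\infty(M)$. Equivalently, a smooth $f$ admits a smooth solution on $M$ if and only if all invariant distributions vanish on $f$.
\end{itemize}
\end{theorem}

We do not claim that $s_M(r)$ is optimal when it is attained only outside the minimal components. Our last result shows how far analyticity can be relaxed.

\begin{theorem}\label{thm:loj}
Let $\psi_\R$ have isolated fixed points, not necessarily analytic, and no saddle connections. Suppose that $M$ itself is a minimal component satisfying the FFDC, and let $r>0$.
\begin{itemize}
\item[(i)] If $|X(p)|\geq c\operatorname{dist}(p,\Sigma)^L$ on $M$ for some $c>0$ and $L\geq 1$, then $\B^{r,s}$ is closed and has finite codimension for every $s>2L(r+1)$.
\item[(ii)] If no such inequality holds, then the smooth functions that admit a $C^r$-solution have infinite codimension in $C^\infty(M)$.
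\end{itemize}
\end{theorem}

\subsection{Methods}
The division into a local problem and a problem over an IET follows \cite{FK1,FK2}. From \cite{FK2} we also take the description of piecewise polynomial coboundaries. The local analysis in \cite{FK1} rests on the explicit form $\Im z^m$, so a different one is needed.

We cut a neighbourhood of $\sigma$ into curved boxes adapted to the roots $\beta_j$, in the spirit of \cite{KL,PS}, on each of which the rescaled flow is uniformly regular. A box of length $\rho$ and width $\delta$, on which $H$ has size $h$, contributes $\rho^{s+1}\delta h^{-1-r}$ to the $C^r$-norm of the solution. The inequality $s>s_S(r)$ makes these contributions summable.

The resulting cocycles over the IET are only slightly better than $C^r$ in the uniform sense, but they have $r+1$ derivatives in an averaged sense. We solve the equation for such cocycles by a variant of the correction method of \cite{MMY,MY}. The loss of $1+\vep$ derivatives at this step agrees with the Sobolev loss found in \cite{Fo2}.

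\subsection{Structure of the paper}
In \S\ref{sec:IET} we pass to IETs and state the Diophantine conditions. In \S\ref{sec:cohIET} we solve the equation over an IET modulo piecewise polynomials. The boxes are constructed in \S\ref{sec:local}, where we treat data that vanish to high order at $\sigma$. Polynomial data and the local distributions are the subject of \S\ref{sec:dist}. The four theorems are proved in \S\ref{sec:proofs}.

We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. We often use the following \emph{gluing principle}: a continuous function on a path metric space is $\theta$-H\"older if it is so on each member of a finite closed cover. To see this, move along a path, passing each time to its last point in the current member.

\section{Interval exchange transformations and Diophantine conditions}\label{sec:IET}

\subsection{Reduction to a transversal}
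Let $I\subset M'\setminus\Sigma$ be a transversal segment, parametrized by $H$. The first return map $T$ is an IET of intervals $I_\alpha$, $\alpha\in\mathcal A$, and we put $d=\#\mathcal A$. Every point whose forward orbit tends to a fixed point without returning to $I$ is counted as an end of some $I_\alpha$. Let $\varphi_f(x)$ be the integral of $f$ along the orbit from $x$ to $Tx$. We take the sectors so small that they miss $I$ and their interiors miss $\Sigma$.

In a sector $S$, each level $|H|=t\in(0,t_0]$ is a single orbit segment from the incoming to the outgoing transversal. Given a function $F$, let $u_S^F$ be the solution of $du\wedge dH=F\,dx\wedge dy$ that vanishes on the incoming transversal. Let $\varphi_S^F(t)$ be its value at the end of the segment $|H|=t$.

Let $f\in C^s(M)$. Then $\varphi_f$ is $C^s$ inside each $I_\alpha$. Near an end $x_*$ of $I_\alpha$ we have
\begin{equation}\label{eq:chain}
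\varphi_f(x_*\pm t)=\sum_S\varphi_S^{fV}(t)+(\text{a function of class $C^s$ up to $t=0$}).
\end{equation}
The sum runs over the finite chain of sectors that these orbits cross, and the last term is the integral outside the sectors. Every sector in $M'$ belongs to such a chain. Indeed, its incoming separatrix either meets the interior of $I$, or is a saddle connection leaving another sector on the same side. In the second case we continue backwards. The process cannot close up, since the nearby orbits are not periodic.

\begin{lemma}\label{lem:reduction}
Let $0<r\leq s$ and $f\in C^s(M)$. Then $f\in\B^{r,s}$ if and only if $u_S^{fV}\in C^r(S)$ for all $S\subset M'$ and $\varphi_f=v\circ T-v$ for some $v\in C^r(I)$. In this case there is a solution with $\|u\|_{C^r}\lesssim\|v\|_{C^r}+\sum_S\|u_S^{fV}\|_{C^r}+\|f\|_{C^s}$.
\end{lemma}

\begin{proof}
Any solution $u$ satisfies $u=u_S^{fV}+v_S(|H|)$ on $S$, where $v_S$ is its restriction to the incoming transversal. This gives necessity, with $v=u|_I$.

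Conversely, extend $v$ along the orbits that are not separatrices, by integrating $f$. Each point of $M'\setminus\Sigma$ has a half-orbit meeting the interior of $I$, so we obtain a solution $u$ that is locally $C^r$ on $M'\setminus\Sigma$. Now take a transversal of a sector, or a one-sided transversal to a saddle connection. By following the chain backwards, we write $u$ on it as the sum of a translate or reflection of $v$, finitely many functions $\varphi_S^{fV}$, and a $C^s$-function. All of these are $C^r$. Hence $u$ is $C^r$, with the stated bound, on the sectors and on finitely many closed flow boxes covering the rest of $M'_e$. The gluing principle completes the proof.
\end{proof}

\subsection{Diophantine conditions}\label{sec:DC}
Suppose that $T$ satisfies Keane's condition, and consider an acceleration of the Rauzy--Veech induction. It gives IETs $T^{(k)}$ on nested intervals $I^{(k)}$ of length $\ell_k$, exchanging intervals $I^{(k)}_\alpha$ whose return times are $Q_\alpha(k)$. The intervals $T^iI^{(k)}_\alpha$, $0\leq i<Q_\alpha(k)$, form a partition of $I$. We call them the \emph{floors} of level $k$.

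We write $\varphi^{(i)}=\sum_{0\leq j<i}\varphi\circ T^j$. The special Birkhoff sum $\varphi^{[k]}$ is the function equal to $\varphi^{(Q_\alpha(k))}$ on $I_\alpha^{(k)}$. On piecewise constant functions, the passage from $\varphi^{[k]}$ to $\varphi^{[k+1]}$ is given by a non-negative matrix $Z(k+1)\in SL_d(\Z)$. Put $Q(k)=Z(k)\cdots Z(1)$.

The FFDC is defined in \cite[\S3.2]{FK2}. It includes Keane's condition and holds for almost every IET \cite[Theorem~3.2]{FK2}. A minimal component is said to satisfy it if $T$ does, for some $I$. We need only two of its consequences.

First, for every $\vep>0$ there are an acceleration, a basis $e_1,\dots,e_d$ of $\R^{\mathcal A}$, and numbers $\theta_i\in[-1,1]$ with $\sum_i\theta_i=0$, such that
\begin{equation}\label{eq:DC}
\sum_k\ell_k^\vep<\infty,\quad\|Z(k+1)\|\lesssim\ell_k^{-\vep},\quad|I^{(k)}_\alpha|\asymp\ell_k,\quad\|Q(k)e_i\|\lesssim\ell_k^{-\theta_i-\vep}.
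\end{equation}
This follows directly from the definition, since $\ell_k\asymp\|Q(k)\|^{-1}$. The basis is adapted to the Oseledets filtration, and the $\theta_i$ are the numbers $\pm\lambda_j/\lambda_1$ together with $d-2g$ zeros.

The second consequence concerns functions that are polynomial on each $I_\alpha$. Let $\mathscr{TF}^*$ be the set of triples $\bar t=(k,+,i)$, $(k,0,j)$, $(k,-,i)$ with $k\geq0$, $1\leq i\leq g$ and $1\leq j\leq d-2g$. Their orders $\oo(\bar t)$ are $k-\lambda_i/\lambda_1$, $k$ and $k+\lambda_i/\lambda_1$, respectively. Let $\mathscr{TF}=\mathscr{TF}^*\setminus\{(k,-,1):k\geq0\}$.

\begin{theorem}[{\cite[Theorems 5.6 and 6.8, Lemma 5.7]{FK2}}]\label{thm:poly}
Let $T$ satisfy the FFDC. The space of piecewise polynomials has a basis $(h_{\bar t})_{\bar t\in\mathscr{TF}^*}$ with the following property. If $r>0$ is none of the numbers $\oo(\bar t)$, then a finite sum $\sum c_{\bar t}h_{\bar t}$ equals $v\circ T-v$ for some $v\in C^r(I)$ if and only if $c_{\bar t}=0$ for all $\bar t\in\mathscr{TF}$ with $\oo(\bar t)<r$.
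\end{theorem}

By a \emph{tower} of height $p$ over an open interval $J$ we mean a family of disjoint intervals $T^iJ$, $0\leq i<p$, each contained in some $I_\alpha$. The following variant of Veech's rigidity condition \cite{Ve2} is used only at the endpoint $s=s_{M'}(r)$.

\begin{definition}
The IET $T$ (and with it $M'$) satisfies (R) if there are towers of heights $p_k$ over intervals $J_k$, with $|J_k|\to0$, such that $T^{p_k}$ translates $J_k$ by $o(|J_k|)$, and the components of the complement of the $k$-th tower have maximal length $o(|J_k|)$.
\end{definition}

\begin{lemma}
Almost every IET satisfies {\rm(R)}.
\end{lemma}

\begin{proof}
Fix a path in the Rauzy diagram whose matrix is positive, and let $\vep>0$. Consider the IETs that follow this path and then have one exchanged interval $J$ such that the others have total length less than $\vep|J|$. They form a set of positive measure. The renormalization is conservative and ergodic \cite{Ve1}, so almost every $T$ visits this set infinitely often.

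At such a visit, the return map moves $J$ by less than $\vep|J|$. Each floor from before the path is cut into a bounded number of new floors. At least one of these lies in the tower over $J$, and those that do not are shorter than $\vep|J|$. So the gaps of this tower are $O(\vep|J|)$. Now let $\vep\to0$ along a sequence.
\end{proof}

\section{Cohomological equations over IETs}\label{sec:cohIET}

Let $\mathcal E(\varphi,J)$ be the uniform distance on $J$ from $\varphi$ to the affine functions. Let $r=n+\theta$ with $n\in\Z_{\geq0}$ and $0<\theta<1$. For a compact interval $J_0$, let $\V^r(J_0)$ be the space of $\varphi\in C^n(J_0)$ for which there is $C$ with
\[
\sum_J\mathcal E(D^n\varphi,J)\leq C\ell^\theta
\]
for every $\ell>0$ and every finite family of subintervals $J$ with disjoint interiors and lengths at most $\ell$. It is a Banach space, normed by $\|\varphi\|_{C^n}$ plus the best constant $C$. Membership can be checked on finitely many overlapping subintervals. We write $\V^r(\sqcup I_\alpha)$ for the functions that are of this class on the closure of each $I_\alpha$.

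\begin{lemma}\label{lem:atom}
If $\Phi\in C^{r+1}(\R)$ is supported in $[-C,C]$ and $0<h\leq C$, then $\|\Phi(\cdot/h)\|_{\V^r}\lesssim h^{-r}\|\Phi\|_{C^{r+1}}$. Consequently, $\V^r([0,t_0])$ contains $C^{r+1}([0,t_0])$. It also contains every convergent Puiseux series with exponents greater than $r$, and the product of such a series with $\log t$.
\end{lemma}

\begin{proof}
Let $\|\Phi\|_{C^{r+1}}=1$. If $\ell\geq h$, the sum is at most the variation of the $n$-th derivative, which is $O(h^{-n})=O(h^{-r}\ell^\theta)$. If $\ell<h$, each term is $O(h^{-n}(|J|/h)^{1+\theta})$, and the intervals meeting the support have total length $O(h)$. This gives the same bound. For the last assertion use a dyadic partition of unity in $t$.
\end{proof}

Fix a small $\vep>0$ and an acceleration as in \eqref{eq:DC}. In this section, $A_k\preceq\ell_k^\mu$ means that $A_k\lesssim\ell_k^{\mu-c\vep}$, where $c$ does not depend on $\vep$. Note that $\ell_k^{1+\vep}\lesssim\ell_{k+1}\leq\ell_k$.

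\begin{lemma}\label{lem:shadow}
Let $|\mu|\leq1$. Suppose that vectors $x_k\in\R^{\mathcal A}$ satisfy $\|x_0\|\lesssim1$ and $\|x_{k+1}-Z(k+1)x_k\|\preceq\ell_k^\mu$. Then there is a vector $x$, depending linearly on the sequence, with $\|x_k-Q(k)x\|\preceq\ell_k^\mu$.
\end{lemma}

\begin{proof}
Write $x_k=\sum_iy_k^iQ(k)e_i$. Since $\det Q(k+1)=1$ and $\sum_j\theta_j=0$, Cramer's rule gives
\[
|y^i_{k+1}-y^i_k|\lesssim\|x_{k+1}-Z(k+1)x_k\|\prod_{j\neq i}\|Q(k+1)e_j\|\lesssim\ell_k^{\mu_i},\qquad\mu_i=\mu+\theta_i-c\vep.
\]
Put $y^i=\lim_ky^i_k$ if $\mu_i>\vep$, and $y^i=0$ otherwise. As $\sum\ell_k^\vep<\infty$, in both cases $|y_k^i-y^i|\lesssim\ell_k^{\mu_i-\vep}$. By \eqref{eq:DC}, the vector $x=\sum y^ie_i$ is as required.
\end{proof}

\begin{proposition}\label{prop:IET}
Let $T$ satisfy the FFDC, and let $0<r<r'$ with $r'\notin\Z$. Every $\varphi\in\V^{r'}(\sqcup I_\alpha)$ can be written as $\varphi=v\circ T-v+P$, where $v\in C^r(I)$ and $P$ is a piecewise polynomial of degree at most $\lfloor r'\rfloor+1$. Both $v$ and $P$ depend linearly and boundedly on $\varphi$.
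\end{proposition}

\begin{proof}
We may assume that $\lfloor r'\rfloor<r$. It is enough to decompose $D^{\lfloor r'\rfloor}\varphi$, because we can then integrate. So let $0<r<r'=\theta<1$ and $\|\varphi\|_{\V^\theta}=1$, and take $\vep$ small compared with $\theta-r$. The floors of a tower are disjoint, so
\begin{equation}\label{eq:affine}
\mathcal E(\varphi^{(i)},I^{(k)}_\alpha)\lesssim\ell_k^\theta\qquad\text{for }0\leq i\leq Q_\alpha(k).
\end{equation}
Subtracting a piecewise affine function from $\varphi$ does not affect this bound.

\textbf{Step 1: correction.} Let $A_k$ be the affine interpolant of $\varphi^{[k]}$ at the ends of each $I^{(k)}_\alpha$, and let $x_k$ be its vector of slopes. By \eqref{eq:affine}, $\|\varphi^{[k]}-A_k\|_{\sup}\lesssim\ell_k^\theta$. Sum $A_k$ along $T^{(k)}$-orbits until they return to $I^{(k+1)}$. The result is piecewise affine with slopes $Z(k+1)x_k$, and its distance from $A_{k+1}$ is $\preceq\ell_k^\theta$. Hence Lemma~\ref{lem:shadow} applies with $\mu=\theta-1$.

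Subtract from $\varphi$ the piecewise affine function that has the slopes $x$ given by the lemma and vanishes at the left ends. The oscillation of $\varphi^{[k]}$ on each $I_\alpha^{(k)}$ is now $\preceq\ell_k^\theta$. So the values of $\varphi^{[k]}$ at the left ends satisfy the hypothesis of Lemma~\ref{lem:shadow} with $\mu=\theta$. After also subtracting a piecewise constant function, we have $\|\varphi^{[k]}\|_{\sup}\preceq\ell_k^\theta$.

\textbf{Step 2: a continuous solution.} Define $v_k(T^ix)=\varphi^{(i)}(x)$ for $x\in I^{(k)}_\alpha$ and $0\leq i<Q_\alpha(k)$. Each value of $v_{k+1}-v_k$ is a sum of $O(\|Z(k+1)\|)$ values of $\varphi^{[k]}$. Each value of $v_k\circ T-v_k-\varphi$ is zero or a value of $-\varphi^{[k]}$. Hence $v_k$ converges uniformly to a solution $v$, and $\|v-v_k\|_{\sup}\preceq\ell_k^\theta$.

Being a uniform limit of piecewise continuous functions, $v$ has one-sided limits, and only finitely many of its jumps exceed any given size. If $x$ is interior to some $I_\alpha$, then the jumps of $v$ at $x$ and at $Tx$ are equal. By Keane's condition, every interior point of $I$ has an infinite half-orbit along which this applies at each step. Therefore $v$ has no jumps.

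\textbf{Step 3: regularity.} By \eqref{eq:affine} and Step 2, $\mathcal E(v,J)\preceq\ell_k^\theta$ for every floor $J$ of level $k$. Let $w_k$ be the continuous function that is affine on these floors and equals $v$ at their ends. Then $\|v-w_k\|_{\sup}\preceq\ell_k^\theta$. The difference $w_{k+1}-w_k$ is affine on the floors of level $k+1$, so its Lipschitz constant is $\preceq\ell_k^{\theta-1}$. Thus $\|w_{k+1}-w_k\|_{C^r}\preceq\ell_k^{\theta-r}$, which is summable.
\end{proof}

\section{Local analysis around analytic fixed points}\label{sec:local}

We fix an analytic fixed point $\sigma$ and use the chart of \S\ref{sec:main}. The letter $q$ denotes a common denominator of the exponents that occur. It will be enlarged finitely many times.

\subsection{Strips}
A \emph{strip} is a set which, after reflecting or exchanging the coordinates, has the form
\[
R=\{(x,c(x)+z):0<x\leq x_0,\ 0\leq z\leq\gamma(x)\}.
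\]
Here the \emph{base} $c$ is a real arc, and $\gamma=\gamma_0x^b+\cdots$ is a real Puiseux series with $\gamma_0>0$ and $b\geq1$. The number $x_0$ is small. When we consider strips on both sides of $c$, we let $z$ take both signs.

\begin{lemma}\label{lem:strips}
There are finitely many bases, each carrying one strip on either side, such that the strips cover a punctured neighbourhood of $\sigma$, each strip lies in a sector, and the following hold.
\begin{itemize}
\item[(i)] Strips over consecutive bases overlap. There is a smooth partition of unity $(\Theta_c)$ in which $\Theta_c$ is supported in the two strips over $c$. On each of them it is a smooth function of $|z|/\gamma(x)$, equal to $1$ for $|z|\leq\gamma(x)/2$.
\item[(ii)] On the two strips over $c$,
\begin{equation}\label{eq:product}
H=E\prod_{j=1}^m(z-\tilde\beta_j(x)),\qquad|z-\tilde\beta_j(x)|\asymp|z|+x^{a_j}.
\end{equation}
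Here $E$ is an analytic function of $(x^{1/q},z/x)$ without zeros, up to $x=0$, and the $\tilde\beta_j$ are Puiseux series of orders $a_1\geq\dots\geq a_m\geq1$. With $a:=a_2$, we have $b\leq a<\infty$ and $a_1\in\{a,\infty\}$.
\item[(iii)] Put $N=\sum_j\min\{a_j,a\}$. Then $s_S(r)$ is the maximum of $N(r+1)-a-1$ over the strips in $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Work first in the half-plane $x>0$. Choose $C_0\geq1$ with $|\beta_j(x)|\leq C_0x/2$, and consider the arcs $\Re\beta_j$ and $\pm C_0x$. Call $c$ and $c'$ equivalent if $\ord(c-c')>a(c)$. This forces $a(c')=a(c)$, so it is an equivalence relation. A class contains at most one real root. Choose one base in each class, namely the real root if there is one.

Between consecutive bases $c$ and $c'$, use $\gamma=\frac23|c-c'|$ for both strips. Since $c$ and $c'$ are not equivalent, $b\leq a(c)$. On the outer side of $\pm C_0x$, use $\gamma=2C_0x$. Do the same for $x<0$. Finally, add the two vertical half-axes as bases, with the strips $|x|\leq|y|/(2C_0)$. Then (i) holds.

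In the vertical strips, after the exchange of coordinates, $H/x^m$ is an analytic function of $(x,z/x)$ without zeros. So (ii) holds there with $\tilde\beta_j=-x$.

For the other bases we use Weierstrass preparation, with $\tilde\beta_j=\beta_j-c$. Let $c_j$ be the base equivalent to $\Re\beta_j$. If $\beta_j$ is real, then $c_j=\beta_j$. If not, then $\ord(c_j-\Re\beta_j)>a(\Re\beta_j)\geq\ord\Im\beta_j$, because $\overline{\beta_j}$ is also a root. In both cases $|y-c_j|\leq2|y-\beta_j|$ for real $y$ and small $x$. On the strips over $c$ we have $|y-c_j|\geq|z|/2$. Hence $|z|\leq4|y-\beta_j|$ and $|\tilde\beta_j|\leq5|y-\beta_j|$, which proves \eqref{eq:product}. If $a_1>a$, then the root closest to $c$ is unique, hence real. It is equivalent to $c$, hence equal to $c$, and $a_1=\infty$.

An arc in $S$ lies in some strip of $S$. If $z$ has order $e$ along it, its orders of contact with the roots are $\min\{e,a_j\}$. So it contributes $(r+1)\sum_j\min\{a_j,a'\}-a'-1$ to \eqref{eq:threshold}, where $a'=\min\{e,a\}$. This expression increases with $a'\in[1,a]$, and $a'=a$ is attained. This proves (iii).
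\end{proof}

We need a logarithmic form of the Bochnak--\L{}ojasiewicz inequality \cite{BL}. In the coordinates $(x,z)$ near the origin,
\begin{equation}\label{eq:grad}
|x\partial_xH|+|z\partial_zH|\gtrsim|H|.
\end{equation}
Indeed, $H$ is analytic in $(x^{1/q},z)$. If \eqref{eq:grad} failed, the curve selection lemma would give an analytic curve $\tau\mapsto(x^{1/q},z)$ from the origin along which $H\neq0$ and the left side is $o(|H|)$. Then $\tau\frac{d}{d\tau}H=o(|H|)$. This is impossible for a non-zero analytic function vanishing at $\tau=0$.

\subsection{Boxes}
To a base $c$, a small number $\rho\in 2^{\Z}$ and an integer $l\geq0$ we associate
\begin{equation}\label{eq:h}
\delta=2^l\rho^a,\qquad h=\prod_{j=1}^m(\delta+\rho^{a_j}),\qquad\text{so that}\qquad4^l\rho^N\lesssim h\lesssim2^{ml}\rho^N.
\end{equation}

\begin{lemma}\label{lem:boxes}
There is a smooth partition of unity $(\chi_Q)$ on a punctured neighbourhood of $\sigma$ with the following properties. Each index $Q$, called a box, has a triple $(c,\rho,l)$ with $\delta\lesssim\rho$, and each triple occurs a bounded number of times. The function $\chi_Q$ is supported in the part of $\operatorname{supp}\Theta_c$ where $x\asymp\rho$ and $|z|\leq2\delta$, with $|z|\geq\delta/2$ if $l\geq1$.

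Let $s\geq1$, and suppose that $p\mapsto F(\rho p)$ has $C^s$-norm at most $1$ on a sufficiently large fixed disc. Then in every sector $S$,
\begin{equation}\label{eq:box}
\varphi_S^{\chi_QF}(t)=\frac{\rho\delta}{h}\,\Phi\Big(\frac th\Big),\qquad|D^ku_S^{\chi_QF}|\lesssim\frac{\rho\delta}{h}\,h^{-k}\quad(0\leq k\leq s),
\end{equation}
where $\|\Phi\|_{C^s(\R)}\lesssim1$ and $\Phi$ is supported in a fixed interval. Both functions vanish unless a strip over $c$ lies in $S$.
\end{lemma}

\begin{proof}
Multiply $\Theta_c$ by a dyadic partition of unity in $x$. Then multiply by a dyadic partition of unity in $z$ that stops at the scale $\rho^a$. Use the coordinates $(\xi,\zeta)=(x/\rho,z/\delta)$. On each strip met by a given piece we have $\delta\lesssim\gamma(\rho)$; for $l=0$ this is the inequality $b\leq a$. Hence all cut-off functions have uniformly bounded derivatives in $(\xi,\zeta)$. By \eqref{eq:product}, so does $G=H/h$, on a neighbourhood of fixed size of the support.

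We claim that $|\nabla G|\gtrsim1$ on the support. If $l\geq1$ or $a_1=a$, then $|G|\asymp1$, and we apply \eqref{eq:grad}. Otherwise $G=\zeta G_1$, where $|G_1|\asymp1$ and $G_1$ has bounded derivatives. Then $|\partial_\zeta G|\gtrsim1$ for small $|\zeta|$, and \eqref{eq:grad} applies for the remaining $\zeta$.

A further partition of unity, of small fixed mesh in $(\xi,\zeta)$, gives the functions $\chi_Q$. Each of them is supported inside a rectangle in coordinates $(\tau,G)$, where $\tau$ is one of $\pm\xi,\pm\zeta$ and increases along the flow. These changes of coordinates and their inverses have uniformly bounded derivatives. Thus
\[
\chi_QF\,dx\wedge dy=\rho\delta\,\hat F(\tau,G)\,d\tau\wedge dG,\qquad\|\hat F\|_{C^s}\lesssim1.
\]

Let $\sigma$ be a saddle. An orbit segment in $S$ meets the rectangle in at most one arc. Along the segment, $u_S^{\chi_QF}$ is zero before the rectangle. Inside it, it equals $\frac{\rho\delta}h\int_{-\infty}^\tau\hat F(\tau',G)\,d\tau'$. Afterwards it equals $\frac{\rho\delta}h\int_\R\hat F(\tau',H/h)\,d\tau'$. This gives the formula for $\varphi_S^{\chi_QF}$. The $k$-th derivatives with respect to $(x,y)$ are $O(\delta^{-k})$ for $(\xi,\zeta)$, and $O(h^{-1})$ for $H/h$. Since $h\lesssim\delta\lesssim1$, the second estimate follows.

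For a center the argument is the same, except for rectangles that meet the slit. There $|\partial_\xi G|\gtrsim1$, so we may take $\tau=\pm\zeta$. The slit is then $\tau=0$, and we integrate over the two halves separately.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $r>0$ and $s>\max\{r+1,s_S(r)\}$ be non-integers. Suppose that $F\in C^s$ has zero Taylor polynomial of degree $\lfloor s\rfloor$ at $\sigma$. Then
\[
\|u_S^F\|_{C^r(S)}+\|\varphi_S^F\|_{\V^r([0,t_0])}\lesssim\|F\|_{C^s}.
\]
\end{proposition}

\begin{proof}
Let $\|F\|_{C^s}=1$. The part of $F$ supported away from $\sigma$ contributes $C^s$-functions. For a box $Q$, the function $F(\rho\,\cdot)$ has $C^s$-norm $O(\rho^s)$. Apply Lemma~\ref{lem:atom} to $\varphi_S^{\chi_QF}$, and interpolate between $k=\lfloor r\rfloor$ and $k=\lfloor r\rfloor+1$ in \eqref{eq:box}. By \eqref{eq:h}, the contribution of $Q$ to either norm is at most a constant times
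\[
\rho^{s+1}\delta h^{-1-r}\lesssim2^{-l}\rho^{s+1+a-N(r+1)}\leq2^{-l}\rho^{s-s_S(r)}.
\]
This is summable over $l$ and $\rho$.
\end{proof}

\section{Local invariant distributions}\label{sec:dist}

In this section $S$ is a sector of a saddle. Until Corollary~\ref{cor:local}, $F$ is a polynomial and $u=u_S^F$. The expansion of $\varphi_S^F$ obtained below is of classical type (cf.\ \cite{Je}), but we also need to expand $u$ itself.

\subsection{Expansions of local solutions}
Let $R\subset S$ be a strip, with $z\geq0$. Let $b=b_0<\dots<b_k=a$ be the number $b$ together with those $a_j$ that lie in $(b,a]$. We attach to $R$ the following \emph{ideal points} over $\sigma$, each with coordinates $(\xi,\eta)$ vanishing at it.
\begin{itemize}
\item \emph{Regular points}, at which $x=0$ and $w:=z/x^{b_i}$ equals $w_0$. Here $0<w_0\leq\gamma_0$ if $i=0$, and $0<w_0<\infty$ if $i>0$. When $a_1=a$ we also allow $i=k$, $w_0=0$. The coordinates are $(x,w-w_0)$.
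\item \emph{Corners}, with coordinates $(z/x^{b_i},x^{b_{i+1}}/z)$ for $0\leq i<k$. When $a_1=\infty$, so that the base is a separatrix, there is also a terminal corner with coordinates $(z/x^a,x)$.
\end{itemize}
The ideal points form a compact arc. Every sequence in $R$ that tends to $\sigma$ has a subsequence converging to one of them. By \eqref{eq:product}, at a regular point $H$ is $\xi^A$ times an analytic unit in $(\xi^{1/q},\eta)$. At a corner it is $\xi^A\eta^B$ times an analytic unit in $(\xi^{1/q},\eta^{1/q})$. The exponents $A$ and $B$ are positive and rational.

A function is \emph{log-Puiseux at a corner} if it equals $A_0+A_1\log\xi+A_2\log\eta$ nearby, where the $A_j$ are convergent series in $\xi^{1/q},\eta^{1/q}$ with exponents bounded below. It is \emph{log-Puiseux at a regular point} if it equals $A_0+A_1\log\xi$, where only non-negative integer powers of $\eta$ occur. Both classes are preserved by $\partial_x$ and $\partial_y$.

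\begin{lemma}\label{lem:expansion}
For some $q$ independent of $F$, the function $u$ is log-Puiseux at every ideal point. Moreover, for small $t$ there is a convergent expansion with exponents bounded below,
\begin{equation}\label{eq:expC}
\varphi_S^F(t)=\sum_{\beta\in\Z/q}t^\beta\big(\mathfrak C_{\beta,0}+\mathfrak C_{\beta,1}\log t\big).
\end{equation}
\end{lemma}

\begin{proof}
Near an ideal point, absorb the unit into $\xi$. This preserves the log-Puiseux class and makes $|H|$ a monomial. At a regular point the equation becomes $\partial_\eta u=\tilde F$, which we solve by integration. At a corner it becomes $(B\xi\partial_\xi-A\eta\partial_\eta)u=\tilde F$. In both cases $\tilde F$ is a convergent series without logarithms. At a corner, divide each term $\xi^i\eta^j$ by $Bi-Aj$, or multiply it by $B^{-1}\log\xi$ if $Bi=Aj$. The non-zero divisors are bounded away from zero. So there is a log-Puiseux solution $u_{\rm loc}$ on a coordinate rectangle that does not depend on $F$. The levels of $H$ in the rectangle are connected, so $u-u_{\rm loc}$ is a function of $|H|$ there.

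Consider Puiseux arcs ending at regular points, and vertical segments ending on a separatrix. Call such a curve \emph{good} if the restriction of $u$ to it, as a function of $t=|H|$, has an expansion of the form \eqref{eq:expC}. Suppose that one curve ending in a given rectangle is good. Then the function $u-u_{\rm loc}$ of $|H|$ has such an expansion. Hence, after enlarging $q$, the function $u$ is log-Puiseux at the ideal points of that rectangle, and all curves ending there are good.

Segments ending on the incoming separatrix are good, because $u$ is analytic there. The ideal points of a strip form a connected set, covered by finitely many rectangles. Consecutive strips of $S$ share an arc that ends at a regular point of each. So goodness spreads through $S$ in finitely many steps, which do not depend on $F$. Near any point of the outgoing separatrix, $u-\varphi_S^F(|H|)$ is analytic. This gives \eqref{eq:expC}.
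\end{proof}

A \emph{test arc of exponent $b_i$} is a curve $z=wx^{b_i}$ with $w>0$, where $w<\gamma_0$ if $i=0$. Let $\nu$ be a multi-index, and let $\partial^\nu$ refer to the coordinates $(x,y)$. Along a test arc,
\begin{equation}\label{eq:expd}
\partial^\nu u=\sum_{\kappa\in\Z/q}x^\kappa\big(\mathfrak d^\nu_{\kappa,0}(w)+\mathfrak d^\nu_{\kappa,1}(w)\log x\big).
\end{equation}
The coefficients are analytic in $w$ and linear in $F$.

\begin{definition}\label{def:local}
The \emph{local distributions} of $S$ are the following functionals of $F$.
\begin{itemize}
\item The coefficients $\mathfrak C_{\beta,j}$ with $j=1$ or $\beta\notin\Z_{\geq0}$. The order is $\beta$.
\item For every test arc, the coefficients $\mathfrak d^\nu_{\kappa,j}(w)$ with $\kappa<1$ and $(\kappa,j)\neq(0,0)$. The order is $|\nu|+\kappa$ if $\kappa\geq0$, and $|\nu|+\kappa/b_i$ if $\kappa<0$.
\end{itemize}
\end{definition}

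After enlarging $q$, all orders lie in $\Z/q$.

\subsection{Regularity of local solutions}

\begin{proposition}\label{prop:poly}
Let $F$ be a polynomial.
\begin{itemize}
\item[(i)] If $r>0$ and $u\in C^r(S)$, then all local distributions of order less than $r$ vanish on $F$.
\item[(ii)] Let $r>0$ with $r\notin\Z/q$. If all $\mathfrak C$ of order less than $r$ vanish on $F$, then $\varphi_S^F\in\V^r$. If all $\mathfrak d$ of order less than $r$ vanish as well, then $u\in C^r(S)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The function $\varphi_S^F$ is $C^r$, so it has no singular terms with $\beta<r$. Next let $0\leq\kappa<1$ and $|\nu|+\kappa<r$. Then $\partial^\nu u$ is H\"older with an exponent greater than $\kappa$, so the corresponding coefficient in \eqref{eq:expd} vanishes.

Suppose that a coefficient with $\kappa<0$ is non-zero. We may assume that it belongs to the dominant term of \eqref{eq:expd} for this family of test arcs. Then $\partial^\nu u$ is unbounded, so $|\nu|>r$. Moreover, $|\partial^\nu u|\gtrsim x^\kappa$ on discs in $S$ of radius $\asymp x^{b_i}$ centered on a suitable test arc. In such a disc take the finite difference of $u$ of multi-order $\nu$, with steps $\asymp x^{b_i}$. By the mean value theorem its size is $\gtrsim x^{\kappa+b_i|\nu|}$. Since $u\in C^r$, it is $O(x^{b_ir})$. Hence $|\nu|+\kappa/b_i\geq r$.

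(ii) The first assertion follows from \eqref{eq:expC} and Lemma~\ref{lem:atom}. For the second, write $r=n+\theta$ with $0<\theta<1$, and let $U=\partial^\nu u$ with $|\nu|=n$. We claim that on each strip, in the coordinates $(x,z)$,
\begin{equation}\label{eq:claim}
z^{1-\theta}\partial_zU\quad\text{and}\quad x^{1-\theta}\partial_xU\quad\text{are bounded near }\sigma.
\end{equation}

\emph{Regular points.} The function $\partial_zU$ is a derivative of $u$ of order $n+1$. By hypothesis, its expansion contains only exponents $\kappa>b_i(\theta-1)$. By analyticity in $w$, this remains true at the ends $w_0=0$ and $w_0=\gamma_0$. So the first function is bounded. The expansion of $U$ consists of a term independent of $x$ and of terms with $\kappa>\theta$. The operator $x\partial_x$ at fixed $z$ equals $x\partial_x$ at fixed $w$ minus $b_iz\partial_z$. As $z\lesssim x$, the second function is bounded too.

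\emph{Separatrices.} Near a point of a separatrix other than $\sigma$, the function $u$ is analytic, or is the sum of an analytic function and $\varphi_S^F(|H|)$. There $|H|$ is $z$ times a unit, and the singular exponents of $\varphi_S^F$ exceed $r$. Hence $u$ is $C^r$ there, and both functions are bounded as $z\to0$.

\emph{Corners.} Each of the two functions is a log-Puiseux function times a monomial with real exponents. By the previous two cases, it is bounded as $\xi\to0$ for each small fixed $\eta>0$, and as $\eta\to0$ for each small fixed $\xi>0$. By uniqueness of expansions, all its terms have non-negative exponents. In addition, the exponent of $\xi$ is positive in the terms with $\log\xi$, and that of $\eta$ is positive in the terms with $\log\eta$. So the function is bounded near the corner. Compactness now gives \eqref{eq:claim}.

Two points $(x_1,z_1)$ and $(x_2,z_2)$ of the strip with $x_1\leq x_2$ can be joined inside it through $(x_2,z_1)$, because $\gamma$ is increasing. Integrating \eqref{eq:claim} along this path shows that $U$ is $\theta$-H\"older on the strip. By the gluing principle it is $\theta$-H\"older on $S$. The derivatives of lower order are then Lipschitz.
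\end{proof}

Let $r\geq0$. By Propositions~\ref{prop:flat} and~\ref{prop:poly}(i), applied with an exponent slightly above $r$, a local distribution of order at most $r$ vanishes on every monomial of degree greater than $\max\{r+1,s_S(r)\}$. So these distributions span a finite-dimensional space. For $f\in C^s$ with $s>\max\{r+1,s_S(r)\}$, we define their values on $f$ by applying them to the Taylor polynomial of $fV$ of degree $\lfloor s\rfloor$.

\begin{corollary}\label{cor:local}
Let $r\geq0$ and $s>\max\{r+1,s_S(r)\}$, and let $r'>r$ be close enough to $r$. The following hold for every $f\in C^s(M)$.
\begin{itemize}
\item[(i)] If $r>0$ and $u_S^{fV}\in C^r(S)$, then all local distributions of order less than $r$ vanish on $f$.
\item[(ii)] If all $\mathfrak C$ of order at most $r$ vanish on $f$, then $\|\varphi_S^{fV}\|_{\V^{r'}}\lesssim\|f\|_{C^s}$. If all $\mathfrak d$ of order at most $r$ vanish as well, then $\|u_S^{fV}\|_{C^{r'}(S)}\lesssim\|f\|_{C^s}$.
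\end{itemize}
In particular, the local distributions are invariant.
\end{corollary}

\begin{proof}
By lowering $s$ we may assume that $s\notin\Z$. Choose $r'$ so that $s>\max\{r'+1,s_S(r')\}$ and $(r,r']$ misses $\Z/q$. Split $fV$ into its Taylor polynomial and a remainder. Apply Proposition~\ref{prop:flat} to the remainder, and Proposition~\ref{prop:poly} to the polynomial, which ranges over a finite-dimensional space. If $f\in XC^\infty(M)$, then $u_S^{fV}\in C^r(S)$ for all $r$, so (i) gives invariance.
\end{proof}

\begin{remark}
For perfect saddles and no saddle connections, the distributions $\mathfrak d$ are redundant \cite[Corollary~1.4]{FK1}. This fails for general saddles. Take $H=y(x^2+y^2)$ and $F=xH^k$ with $k\geq1$. Then $\frac12H^k\log(x^2+y^2)$ is a solution, so all $\mathfrak C$ vanish in both sectors. Nevertheless, $u_S^F$ is not of class $C^{3k}$.
\end{remark}

\section{Proofs of the main theorems}\label{sec:proofs}

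\subsection{Global distributions and existence of solutions}
Let $\bar t\in\mathscr{TF}$ and $r_0=\max\{\oo(\bar t),0\}$. Choose a basis $\mathfrak C_1,\dots,\mathfrak C_n$ of the span of the distributions $\mathfrak C$ of order at most $r_0$, taken over all sectors in $M'$. Choose smooth functions $f_1,\dots,f_n$ dual to it, and put $\Pi f=f-\sum_i\mathfrak C_i(f)f_i$.

Let $f\in C^s(M)$ with $s>s_{M'}(r_0)$. By Corollary~\ref{cor:local} and \eqref{eq:chain}, $\varphi_{\Pi f}\in\V^{r'}(\sqcup I_\alpha)$ for some $r'>r_0$. Proposition~\ref{prop:IET} then gives
\begin{equation}\label{eq:decomp}
\varphi_{\Pi f}=v\circ T-v+P,\qquad v\in C^{r''}(I)\text{ for some }r''>r_0,
\end{equation}
with a piecewise polynomial $P$.

\begin{definition}\label{def:global}
$\mathfrak F_{\bar t}(f)$ is the coefficient of $h_{\bar t}$ in $P$. Its order is $\oo(\bar t)$.
\end{definition}

By Theorem~\ref{thm:poly}, all decompositions \eqref{eq:decomp} give the same coefficient. The functional $\mathfrak F_{\bar t}$ is bounded on $C^s(M)$. It is invariant, since for $f\in XC^\infty(M)$ we have $\Pi f=f$ and may take $P=0$.

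\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Choose $r<r''<r'$ so that Corollary~\ref{cor:local} applies to $r'$ and no $\oo(\bar t)$ lies in $(r,r']$. Then $u_S^{fV}\in C^{r'}(S)$ for all $S\subset M'$, and $\varphi_f\in\V^{r'}(\sqcup I_\alpha)$. By Proposition~\ref{prop:IET}, $\varphi_f=v\circ T-v+P$ with $v\in C^{r''}(I)$.

If $\bar t\in\mathscr{TF}$ and $\oo(\bar t)\leq r$, then $\Pi f=f$, so the coefficient of $h_{\bar t}$ in $P$ is $\mathfrak F_{\bar t}(f)=0$. By Theorem~\ref{thm:poly}, $P$ is the coboundary of a $C^{r''}$-function. Lemma~\ref{lem:reduction} now gives the solution. Each step is bounded and linear; for $P$ this holds because it lies in a finite-dimensional space.

(ii) By Lemma~\ref{lem:reduction} and Corollary~\ref{cor:local}(i), the local distributions of order less than $r$ vanish on $f$. So if $\oo(\bar t)<r$, then $\Pi f=f$, and \eqref{eq:decomp} holds with $v=u|_I$ and $P=0$. Hence $\mathfrak F_{\bar t}(f)=0$.

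By (i), $\B^{r,s}$ contains a closed subspace of finite codimension. It is therefore itself closed and of finite codimension.
\end{proof}

\begin{remark}\label{rem:perfect}
Consider the setting of \cite[Theorems 1.1 and 1.2]{FK2}, with the saddle loops on the boundary of $M'$, and let $s>s'>s_{M'}(r)$. The space $\B^{r,s'}$ is the common kernel of finitely many bounded functionals on $C^{s'}(M)$. On $C^\infty(M)$ they have the same common kernel as the distributions listed in those theorems, and hence the same span. Moreover, $C^\infty(M)$ is dense in $C^s(M)$ for the $C^{s'}$-norm. So the distributions of \cite{FK2} extend to $C^s(M)$, and both theorems hold with $C^s$ in place of $C^{k_r}$.
\end{remark}

\subsection{Optimality of the threshold}

\begin{lemma}\label{lem:hump}
Let $\B$ be a linear subspace of a Banach space. Suppose that there are bounded functionals $\Lambda_k$, vectors $f_k$ and numbers $\mu_k>0$ such that $|\Lambda_kf_k|/(\mu_k\|f_k\|)\to\infty$. Suppose also that $\Lambda_kf=O(\mu_k)$ for each fixed $f\in\B\cup\{f_j:j\geq1\}$. Then $\B$ has infinite codimension.
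\end{lemma}

\begin{proof}
After rescaling $\Lambda_k$ and $f_k$, we have $\Lambda_kf_k=1$, $\|f_k\|\to0$, and $\Lambda_kf\to0$ for each such $f$. Pass to a subsequence with $\|f_k\|\leq2^{-k}$ and $|\Lambda_kf_j|\leq2^{-j-k}$ for $j\neq k$. For a bounded sequence $(c_j)$, the vector $f=\sum c_jf_j$ satisfies $\Lambda_kf-c_k\to0$. So $f\in\B$ only if $c_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $s_*=s_{M'}(r)$ and fix an integer $n>r+1$. We use towers of heights $p_k$ over intervals $J_k$ with $|J_k|\to0$. If $s=s_*$, these are the towers given by (R). If $s<s_*$, they are specified below. Let $\ell=|J_k|/(2n)$, and let $T^{p_k}$ translate $J_k$ by $y_k$. For a point $x_k\in J_k$ within distance $\ell$ of an end, put
\[
\Lambda_kf=\sum_{j=0}^n(-1)^j\binom nj\varphi_f^{(p_k)}(x_k\pm j\ell),
\]
where the steps point towards the other end. The points with $j\geq1$ are at distance at least $\ell$ from both ends of $J_k$.

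If $f\in\B^{r,s}$, then $\varphi_f^{(p_k)}(x)=v(x+y_k)-v(x)$ on $J_k$, with $v\in C^r(I)$. Hence $\Lambda_kf=O(\ell^r)$. We also have $\Lambda_kf=O(|y_k|^r)$ if $r\leq1$, and $\Lambda_kf=O(|y_k|\ell^{r-1})$ if $r>1$. If $f$ is smooth and vanishes near the fixed points, then $\Lambda_kf=O(p_k\ell^n)=O(\ell^{n-1})$. So for both kinds of $f$ we have $\Lambda_kf=O(\mu_k)$, where we may take $\mu_k=\ell^r$ in general, and a suitable $\mu_k=o(\ell^r)$ under (R).

By Lemma~\ref{lem:hump}, it remains to find points $x_k$ and smooth functions $f_k$, vanishing near the fixed points, with
\begin{equation}\label{eq:test}
|\Lambda_kf_k|\gtrsim\ell^r,\qquad\|f_k\|_{C^{s_*}}\lesssim1,\qquad\|f_k\|_{C^{s'}}\to0\text{ for all }s'<s_*.
\end{equation}

\textbf{Case 1: $s_*=r+1$.} The towers given by (R) have measure bounded below. If $s<s_*$, use the Rauzy--Veech towers of largest measure, which have the same property. Let $x_k$ be at distance $\ell$ from an end of $J_k$. Take a smooth $\chi$ supported in $(-1,1)$ with $\chi(0)=1$, and put
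\[
\varphi_k(x)=\ell^{r+1}\sum_{0\leq i<p_k}\chi\big((x-T^ix_k)/\ell\big).
\]
In a fixed flow box over $I$, set $f_k(\psi_tx)=\varphi_k(x)\chi_1(t)$, where $\chi_1$ is a bump function of integral one, supported in small positive times. Then $\varphi_{f_k}=\varphi_k$ and $\Lambda_kf_k=p_k\ell^{r+1}\gtrsim\ell^r$. The bumps have disjoint supports, so \eqref{eq:test} holds.

\textbf{Case 2: $s_*=N(r+1)-a-1$ for a strip $R\subset S\subset M'$.} Let $c$ be the base of $R$. Let $x_*$ be an end of some $I_\alpha$ whose chain \eqref{eq:chain} contains $S$. If $s<s_*$, use towers of height one over intervals $J_k\subset I_\alpha$ ending at $x_*$. For either choice of towers, some floor in $I_\alpha$ lies within $o(\ell)$ of $x_*$.

Let $K$ be a large constant, and define $\varrho$ by $K\varrho^N=\ell$. In the chart at the saddle, let $(f_kV)(p)=\varrho^{s_*}\chi(|p|/\varrho)$. Here $\chi\geq0$ is smooth, has compact support in $(0,\infty)$, and equals $1$ on a large interval. The norm conditions in \eqref{eq:test} hold.

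By Lemma~\ref{lem:boxes}, $\varphi_{f_k}$ is a sum of non-negative terms $A_Q\Phi_Q(t/h)$ with $\|\Phi_Q\|_{C^n}\lesssim1$. Here $t$ is the distance to an end of an exchanged interval, and $Q$ runs over boxes with $\rho\asymp\varrho$ whose base carries a strip in $M'$. Let $(N',a')$ be the exponents of that base. By \eqref{eq:h} and the definition of $s_*$,
\begin{equation}\label{eq:AQ}
A_Q=\varrho^{s_*}\rho\delta/h\lesssim2^{-l}\varrho^{s_*+1+a'-N'}\leq2^{-l}\varrho^{N'r}.
\end{equation}
Call a term \emph{narrow} if it is supported in $t<\ell$, and \emph{wide} otherwise. Until $K$ is fixed, the implied constants do not depend on it.

The narrow terms contribute to $\Lambda_kf_k$ only through $j=0$, so their contributions are non-negative. For a small constant $c_1>0$, consider
\[
\Omega=\{\varrho\leq x\leq2\varrho,\ c_1\varrho^a\leq z\leq2c_1\varrho^a\}\subset R.
\]
This set meets only boxes over $c$ with $l=0$, and their terms are narrow if $K$ is large. Its area is $\asymp\varrho^{1+a}$, and $|H|\asymp\varrho^N$ on it. By Fubini's theorem, there is a level $t_*\asymp\varrho^N$ at which these terms add up to $\gtrsim\varrho^{s_*+1+a-N}=\varrho^{Nr}$. Since $t_*\asymp\ell/K$, for large $k$ the point of $I_\alpha$ at distance $t_*$ from $x_*$ lies in a floor, within $\ell$ of its end. Let $x_k\in J_k$ be the point below it. The narrow terms then contribute $\gtrsim\varrho^{Nr}$.

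A wide term has $h\gtrsim\ell$, and its support meets $O(h/\ell)$ floors. So it contributes $O(A_Q(\ell/h)^{n-1})$. If $N'\geq N$, then \eqref{eq:h} forces $2^{ml}\gtrsim K$, and by \eqref{eq:AQ} these terms add up to $O(K^{-1/m}\varrho^{Nr})$. If $N'<N$, we use $h\gtrsim\varrho^{N'}$. The terms from such a base add up to
\[
O\big(K^{n-1}\varrho^{Nr}\varrho^{(N-N')(n-1-r)}\big).
\]
Now fix $K$ large and let $k\to\infty$. We obtain $\Lambda_kf_k\gtrsim\varrho^{Nr}\asymp\ell^r$, which proves \eqref{eq:test}.
\end{proof}

\subsection{Solutions on the whole surface}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
(i) We may assume that $s\notin\Z$. It suffices to solve the equation on a closed subspace of finite codimension in $\mathcal Z^s$. First require that $f$ have zero Taylor polynomial of degree $\lfloor s\rfloor$ at every fixed point, and that it satisfy the hypothesis of Theorem~\ref{thm:main}(i) on every minimal component. This gives solutions on the minimal components.

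In each periodic cylinder choose a smooth transversal running from one end to the other. Let it coincide with the slit near a center, and let it otherwise end on a saddle connection. Since $f\in\mathcal Z^s$, there is a $C^s$-solution in the open cylinder that vanishes on this transversal. By Proposition~\ref{prop:flat}, used with an exponent slightly above $r$, and the argument of Lemma~\ref{lem:reduction}, it is $C^r$ up to the boundary.

We now have a solution $u$ on $M\setminus\Sigma$ that is $C^r$ up to the boundary in each component, and depends linearly and boundedly on $f$. Fix a transversal to each saddle connection, parametrized by $H$. Require that the two one-sided Taylor polynomials of $u$ of degree $\lfloor r\rfloor$ on it agree. These are finitely many bounded linear conditions. If they hold, the equation shows that $u$ is $C^r$ across the whole connection. So $u$ is $C^r$ away from the fixed points and in every sector. By the gluing principle, $u\in C^r(M)$.

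(ii) Let $f$ lie in the closure of $XC^\infty(M)$. By (i), there is a solution $u_k\in C^k(M)$ for every $k\geq1$. At a fixed point $X$ acts on $k$-jets, and the $k$-jets solving the equation form a non-empty finite-dimensional affine space. An inverse system of such spaces has a non-empty limit, so there is a formal solution. By Borel's theorem we may subtract an element of $XC^\infty(M)$, and assume that $f$ is flat at all fixed points.

Let $u^0$ be $u_1$ on the minimal components, and the solution constructed in (i) on the cylinders. On a minimal component, $u_k-u_1$ is constant for every $k$. Hence $u^0$ is smooth up to the boundary in every component. On a cylinder we have $u_k-u^0=G_k(H)$, where $G_k$ is $C^k$ up to each end that is not a center.

By Borel's theorem, choose on each cylinder a smooth function $G$ that vanishes near centers and, for every $j\geq0$, has the same $j$-th derivative as $G_{j+1}$ at the other ends. Put $u=u^0+G(H)$ on the cylinders, and $u=u^0$ elsewhere. On a transversal to a saddle connection, both one-sided $j$-th derivatives of $u$ equal that of $u_{j+1}$. As in (i), it follows that $u\in C^\infty(M)$. The last assertion follows from the Hahn--Banach theorem.
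\end{proof}

\subsection{Non-analytic fixed points}

\begin{proof}[Proof of Theorem~\ref{thm:loj}]
(i) We use the classical argument for sufficiency of jets (cf.\ \cite{Ta}). Let $H_n$ be the Taylor polynomial of $H$ of degree $n>L$ at a fixed point, and let $H^\tau=H_n+\tau(H-H_n)$. Near the origin, $|\nabla H^\tau(p)|\gtrsim|p|^L$ for $0\leq\tau\leq1$. Fix an integer $k>s+2$. If $n$ is large, the time-dependent vector field
\[
-(H-H_n)\nabla H^\tau/|\nabla H^\tau|^2
\]
is of class $C^k$ and vanishes at the origin. Its flow gives a $C^k$-chart in which the Hamiltonian is the polynomial $H_n$.

Consider a strip for $H_n$. Along its base, \eqref{eq:product} gives $|\nabla H_n|\lesssim x^{N-a}$, so $N-a\leq L$. Since $N\geq2a$, we get $N\leq2L$. Therefore $s>\max\{r+1,s_S(r)\}$ for every sector $S$.

The density of $f\omega$ in the new chart is still $C^s$. After lowering $s$ slightly if it is an integer, Proposition~\ref{prop:flat} applies with some $r'>r$ to every $f$ that has zero $\lfloor s\rfloor$-jets at the fixed points. If in addition the polynomial $P$ of Proposition~\ref{prop:IET} vanishes, then $f\in\B^{r,s}$ by Lemma~\ref{lem:reduction}. These are finitely many bounded linear conditions.

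(ii) In a chart at some fixed point there are points $p_j\neq0$ with $|p_{j+1}|\leq|p_j|/10$ and $|X(p_j)|\leq|p_j|^j$. Let $f_j$ be a rescaled bump function, supported in the disc of radius $|p_j|/2$ around $p_j$ and equal to $|p_j|^{\sqrt j}$ on the disc of half that radius. For every bounded sequence $(c_j)$, the function $f=\sum c_jf_j$ is smooth.

By Gronwall's inequality, $|\psi_tp_j-p_j|\lesssim|p_j|^j$ for $0\leq t\leq1$. If $Xu=f$ with $u\in C^r(M)$, then for large $j$,
\[
|c_j|\,|p_j|^{\sqrt j}=|u(\psi_1p_j)-u(p_j)|\lesssim|p_j|^{j\min\{r,1\}}.
\]
So a solution exists only if $c_j\to0$, and the codimension is infinite.
\end{proof}

\end{document}
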